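\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dt{\partial_t}
\def\ph{\varphi}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\iO{\int_\Omega}
\def\div{\operatorname{div}}
\def\cA{\mathcal{A}}
\def\bM{\mathbf{M}}
\def\ff{\mathbf{f}}

\begin{document}
\title{Identifiability of the initial tumor from finitely many scans in a non-local phase field model with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frigeri, Lam and Signori posed the problem of recovering the initial tumor in a non-local Cahn--Hilliard tumor model from the tumor at the terminal time, the initial nutrient being known. We prove that this problem is not uniquely solvable in general. For the logarithmic potential and the standard degenerate mobility, we construct smooth positive proliferation laws under which two different initial tumors produce exactly the same terminal tumor. We then show that further scans reduce the ambiguity doubly exponentially fast. If the ratio of nutrient to cell diffusivity exceeds $q>1$, then $N+1$ scans of the tumor alone, of accuracy $\delta$, determine the unobserved terminal nutrient up to $C\delta\log(e+1/\delta)+C\exp(-q^N)$. This holds for weak solutions with large data and variable mobilities in two and three dimensions. The range of $q$ is optimal for the class of linear systems to which the proof applies. As an application, Tikhonov reconstructions converge to the true initial tumor and nutrient, although the nutrient is never measured.
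\vskip3mm
\noindent {\bf Key words:} Tumor growth, non-local Cahn--Hilliard equation, degenerate mobility, inverse problem, non-uniqueness, partial observation, conditional stability.
\vskip3mm
\noindent {\bf AMS Subject Classification:} 35R30, 35K51, 35Q92, 92C50, 93B07.
\end{abstract}

\section{Introduction}
A tumor is usually first seen long after it has started to grow, and one use of a growth model is to reconstruct its earlier states from medical images. Such images show the tumor. They do not show the nutrient that drives its evolution. In this work we ask what images of the tumor alone can determine.

We study the non-local variant of the model of Hawkins-Daarud et al.~\cite{HZO} that was analysed in \cite{FLR,FLS}. Cell adhesion is described by the energy of Giacomin and Lebowitz \cite{GL}. In a bounded domain $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, the phase field $\ph\in[-1,1]$ and the nutrient $\s$ satisfy
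\begin{subequations}\label{model}
\begin{align}
\dt\ph&=\div\big(A\lambda(\ph)\nabla\ph-B\bM(\ph)\big)+G_P(\ph,\s),\\
\dt\s&=\div\big(n(\ph)\nabla\s\big)-G_P(\ph,\s)
\end{align}
\end{subequations}
in $Q:=\Omega\times(0,T)$, with no-flux boundary conditions and initial data $[\ph_0,\s_0]$. Here
\[
\bM(\ph):=m(\ph)(\nabla J\star\ph),\qquad
G_P(\ph,\s):=P(\ph)\big(\s-AF'(\ph)+BJ\star\ph\big),
\]
and $\star$ is convolution over $\Omega$. The constants $A$ and $B$ are positive, $J$ is the adhesion kernel, $P$ is the proliferation law, and $n$ is the nutrient mobility. The cell mobility $m$ degenerates at the pure phases $\pm1$, where the potential $F$ is singular, in such a way that $\lambda:=mF''$ is positive and bounded. The standard choice is
\begin{equation}\label{standard}
m(s)=1-s^2,\qquad F(s)=(1+s)\log(1+s)+(1-s)\log(1-s),\qquad n=1,
\end{equation}
for which $\lambda=2$. We refer to this initial-boundary value problem as $(\mathrm P)$.

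Frigeri, Lam and Signori \cite{FLS} proved strong well-posedness of $(\mathrm P)$. For a known $\s_0$ they introduced the map $S:\ph_0\mapsto\ph(T)$ and the inverse problem
\begin{equation}\label{inv}
S(\ph_0)=\ph_\Omega,
\end{equation}
where $\ph_\Omega$ is the measured tumor. In two dimensions they showed that, if \eqref{inv} is solvable, a subsequence of Tikhonov minimisers converges to \emph{some} solution. Whether this is the tumor that produced the data depends on the injectivity of $S$, which is not addressed there.

Backward uniqueness and conditional stability have since been established for a prostate cancer model \cite{BCFLR} and for a local Cahn--Hilliard tumor model \cite{ABCFR,ABCFY}. These results need the terminal values of \emph{all} fields, including the nutrient. Observation of a single component of a parabolic system has mostly been studied on space-time sets of positive measure, see \cite{BCGY,CLB,FWYZ}. For finitely many instants there are results on heat equations coupled by constant matrices, in the dual language of impulse control \cite{QW}, and on heat equations with a memory kernel \cite{MWZ}. In both cases the equation decouples along the eigenfunctions of the Laplacian, which is not so for $(\mathrm P)$.

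We prove two main results.
\begin{enumerate}[label=(\roman*)]
\item \emph{One scan is not enough} (Theorem \ref{thm:non}). For \eqref{standard} in a spherical shell, with weak adhesion and slow proliferation, every smooth admissible law has a uniformly small smooth perturbation for which $S$ is not injective. The two terminal tumors coincide exactly.
\item \emph{The ambiguity decays doubly exponentially in the number of scans} (Theorem \ref{thm:stab}). Suppose that $n/(A\lambda)>q>1$. If two tumors differ by at most $\delta$ at $N+1$ equally spaced times in a fixed window, then the terminal nutrients differ by at most $C\delta\log(e+1/\delta)+C\exp(-q^N)$. The initial nutrients need not agree. Neither smallness nor analyticity is assumed, and $\lambda$ and $n$ may vary also for $d=3$.
\end{enumerate}
When $\lambda$ and $n$ are constant, (ii) determines initial data that are bounded in $H^1(\Omega)$ up to $C|\log\delta|^{-1/2}+Cq^{-N/2}$. Thus a number of scans of order $\log\log(1/\delta)$ suffices for the logarithmic rate of the backward heat equation.

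For (i) we treat the proliferation law as an unknown and find it by a fixed point argument. Reading off a reaction term from the equation at the final time is a device from reconstruction theory, see \cite{KR}. Here it is applied to the difference of two solutions. Counterexamples for inverse source problems with final data can be found in \cite{Is,Ko}.

For (ii) we start from the Dirichlet quotient of Agmon--Nirenberg and Bardos--Tartar \cite{AN,BT}, which is classically almost non-increasing in time. The new observation, Lemma \ref{lem:drop}, is that a large quotient must \emph{drop by the factor $q$} each time the two tumors nearly agree. A difference that escapes $N$ scans must therefore start with a quotient of order $q^N$, and diffusion has then damped it by $\exp(-cq^N)$. The proof of that lemma uses a three-interval iteration in the spirit of \cite{Si}.

In Section \ref{sec:setting} we fix the setting and recall known facts. Section \ref{sec:main} contains the two main theorems and their proofs, and Section \ref{sec:appl} treats the reconstruction of the initial data.

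\section{Mathematical setting and previous results}\label{sec:setting}
The domain $\Omega$ is bounded, connected and smooth. We set $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $H$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\|\cdot\|_*$ for that of $V^*$, and $\langle\cdot,\cdot\rangle$ for the duality pairing. The same symbols are used for pairs of functions. The mean value of $u$ is $\bar u$, and $u^\perp:=u-\bar u$. By $\div\ff$ we always mean the functional $v\mapsto-(\ff,\nabla v)$ on $V$, so that no-flux conditions are part of every equation.

We assume the following.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$]
\item\label{A1} $F\in C^3(-1,1)$ and $m,n,\lambda\in C^1([-1,1])$. Moreover $m>0$ in $(-1,1)$, $m(\pm1)=0$, and $n,\lambda>0$ on $[-1,1]$.
\item\label{A2} $J\in W^{1,1}_{\rm loc}(\mathbb{R}^d)$ is even, and $u\mapsto\nabla J\star u$ is bounded from $L^\infty(\Omega)$ to $W^{1,r}(\Omega)$ for some $r>d$.
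\item\label{A3} $P$ and $PF'$ belong to $C^1([-1,1])$ and vanish at $\pm1$, and $P>0$ in $(-1,1)$.
\end{enumerate}
Condition \eqref{A2} holds for $J\in W^{2,1}_{\rm loc}$. By \cite[Lem.~2]{BRB} it also holds for the admissible kernels used in \cite{FLS}, such as the Newtonian and Bessel kernels. With \eqref{standard}, the law $P(s)=(1-s^2)^2$ satisfies \eqref{A3}.

A \emph{weak solution} is a pair $\ph,\s\in H^1(0,T;V^*)\cap L^2(0,T;V)$ with $|\ph|\le1$ that satisfies \eqref{model} in $V^*$. Sufficient conditions for existence are given in \cite{FLR} and \cite[Thm.~2.1]{FLS}. Our estimates apply to every weak solution. For $K>1$, let $\mathcal S_K$ be the set of weak solutions with
\[
\|\s_0\|_\infty\le K,\qquad |\bar\ph_0|\le1-1/K.
\]
The second condition keeps the initial state away from the pure phases, in which $P$ vanishes and the nutrient has no effect on the tumor.

We use classical estimates for bounded weak solutions of
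\begin{equation}\label{lin0}
\dt u=\div(a\nabla u-\ff)+g,
\end{equation}
where $\ff$ and $g$ are bounded and $a$ lies between two positive constants, see \cite{AS,LSU,Li}. For positive times $u$ is H\"older continuous up to the boundary, and so is $\nabla u$ if $a$ and $\ff$ are H\"older continuous. If $u\ge0$ and $|\ff|+|g|\le Cu$, then the Harnack inequality $\sup u(s)\le C_{s,t}\inf u(t)$ holds for $0<s<t$. It extends to the boundary by flattening and reflection. All constants depend only on the bounds assumed, on $\Omega$, and on the times involved.

Now let $a$ be constant. The Duhamel formula and the bounds for the Neumann heat kernel give
\[
\|u^\perp(t)\|_\infty\le Ce^{-c(t-s)}\|u^\perp(s)\|_\infty
+C\int_s^t\big(1+(t-t')^{-1/2}\big)e^{-c(t-t')}\big(\|\ff\|_\infty+\|g\|_\infty\big)\,dt'.
\]
By absorption, and after decreasing $c$, we obtain the following. If $\|\ff\|_\infty+\|g\|_\infty\le c\|u^\perp\|_\infty+\Xi$ on $[s,t]$ for a constant $\Xi$, then
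\begin{equation}\label{R1}
\|u^\perp(t)\|_\infty\le Ce^{-c(t-s)}\|u^\perp(s)\|_\infty+C\,\Xi.
\end{equation}
The same holds for a pair of such equations. Let $\|\cdot\|_{X_t}$ be the norm of $C^{1/2,1/4}(\overline\Omega\times[t-1,t])$. The H\"older and Schauder estimates for constant $a$ read
\begin{align}
\|u\|_{X_t}&\le C\sup_{\Omega\times[t-2,t]}\big(|u|+|\ff|+|g|\big),\label{R2}\\
\|u^\perp(t)\|_{C^{1,1/2}(\overline\Omega)}&\le C\sup_{\Omega\times[t-1,t]}\big(|u^\perp|+|g|\big)+C\|\ff\|_{X_t}.\label{R3}
\end{align}
The constants in \eqref{R1}--\eqref{R3} depend only on $a$ and $\Omega$.

\section{Identifiability from scans of the tumor}\label{sec:main}
Our first result concerns the problem \eqref{inv}.

\begin{thm}\label{thm:non}
Assume \eqref{standard} and let $A>0$. Let $\Omega=\{r_0<|x|<r_1\}$ with $r_0>0$, and let $J$ be smooth and radial with
\begin{equation}\label{Jcond}
\partial_r(J\star1)\ne0\quad\text{on }\overline\Omega.
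\end{equation}
Let $P_0\in C^\infty(-1,1)$ satisfy \eqref{A3}, and let $\s_0$ be any constant. Then there exist $C>0$ and a smooth non-constant function $\ph_{0,1}:\overline\Omega\to(-1,1)$ with the following property.

For every sufficiently small $B>0$ and every $\eps\in(0,\eps_0(B))$, there are a constant $\ph_{0,2}\in(-1,1)$ and a positive function $p\in C^\infty(-1,1)$ such that
\begin{enumerate}[label=$(\roman*)$]
\item $|p-P_0|\le CB$, $|p'|\le C$, and $p=P_0$ outside a compact subinterval of $(-1,1)$ of length at most $CB$;
\item for $P=\eps p$ and $T=\eps^{-1/2}$, it holds that $S(\ph_{0,1})=S(\ph_{0,2})$.
\end{enumerate}
\end{thm}

Condition \eqref{Jcond} holds for the Gaussian $J(x)=e^{-|x|^2/\ell^2}$ with $\ell$ large, since then $\nabla J\star1=-2\ell^{-2}|\Omega|x+O(\ell^{-4})$. With this kernel and $P_0(s)=(1-s^2)^2$, all the structural hypotheses of \cite{FLS} are met.

For the second result we assume that the nutrient diffuses faster than the cells, which is the biologically relevant case:
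\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$,start=4]
\item\label{A4} $\displaystyle q_*:=\min_{s\in[-1,1]}\frac{n(s)}{A\lambda(s)}>1$.
\end{enumerate}
Theorem \ref{thm:non} covers this case as well, by taking $A<1/2$. We fix $T_0\in(0,T)$ and consider the scan times
\[
t_j:=T_0+j\,\frac{T-T_0}{N},\qquad j=0,\dots,N.
\]

\begin{thm}\label{thm:stab}
Assume \eqref{A1}--\eqref{A4}, and let $K>1$ and $1<q<q_*$. There is a constant $C$, independent of $N\ge1$, such that any two solutions $[\ph_i,\s_i]\in\mathcal S_K$, $i=1,2$, with
\begin{equation}\label{data}
\max_{0\le j\le N}\|\ph_1(t_j)-\ph_2(t_j)\|\le\delta
\end{equation}
satisfy
\begin{equation}\label{stab}
\|\s_1(T)-\s_2(T)\|\le C\,\delta\log(e+1/\delta)+C\exp(-q^N).
\end{equation}
\end{thm}

\begin{rem}
The law in Theorem \ref{thm:non} is constructed, and the theorem does not decide whether $S$ is injective for $P_0$ itself. Proposition \ref{prop:sharp} shows that, for the class of linear systems to which our proof applies, the last term in \eqref{stab} cannot be removed and $q$ cannot exceed $q_*$. We do not know whether that term is needed for $(\mathrm P)$ when $N$ is large.
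\end{rem}

\subsection{Regularity for positive times}
\begin{lem}\label{lem:reg}
Assume \eqref{A1}--\eqref{A3} and let $t_*\in(0,T)$. Uniformly on $\mathcal S_K$, the functions $\ph$ and $\s$ are bounded in $L^\infty(Q)\cap H^1(0,T;V^*)$ and in $W^{1,\infty}(\Omega\times(t_*,T))$. Moreover, $|\ph|\le1-c$ for $t\ge t_*$, with a uniform $c>0$.
\end{lem}

\begin{proof}
Since $P\ge0$ and $PF'$ is bounded, the maximum principle bounds $\s$, and hence $G_P(\ph,\s)$. Testing \eqref{model} with $\ph$ and $\s$ gives bounds in $L^2(0,T;V)$, and then in $H^1(0,T;V^*)$. For positive times $\ph$ is H\"older continuous. By \eqref{A2} so is $\bM(\ph)$, and therefore $\nabla\ph$ and $\nabla\s$ are bounded.

For two solutions, put $w:=\ph_1-\ph_2$, $\eta:=\s_1-\s_2$ and $Z:=[w,\eta]$. Then
\begin{equation}\label{diff}
\dt w=\div(a\nabla w-\ff_1)+\beta\eta+\varrho,\qquad
\dt\eta=\div(b\nabla\eta-\ff_2)-\beta\eta-\varrho,
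\end{equation}
where $a:=A\lambda(\ph_1)$, $b:=n(\ph_1)$, $\beta:=P(\ph_1)$, $\varrho:=G_P(\ph_1,\s_2)-G_P(\ph_2,\s_2)$, and
\begin{align*}
\ff_1&:=B\big(\bM(\ph_1)-\bM(\ph_2)\big)-A\big(\lambda(\ph_1)-\lambda(\ph_2)\big)\nabla\ph_2,\\
\ff_2&:=-\big(n(\ph_1)-n(\ph_2)\big)\nabla\s_2.
\end{align*}
Away from $t=0$, and uniformly in $r\in[2,\infty]$, we have
\begin{equation}\label{diffbd}
\|\ff_1\|_r+\|\ff_2\|_r+\|\varrho\|_r\le C\|w\|_r.
\end{equation}
We write $a\nabla w=\nabla(aw)-w\nabla a$, do the same for $b\nabla\eta$, and test \eqref{diff} with $(1-\Delta)^{-1}Z$, where $\Delta$ is the Neumann Laplacian. This gives
\[
\tfrac{d}{dt}\|Z\|_*^2+c\|Z\|^2\le C\|Z\|_*^2 .
\]
Testing with $|w|^{r-2}w$ and $|\eta|^{r-2}\eta$ gives
\[
\tfrac{d}{dt}\big(\|w\|_r^r+\|\eta\|_r^r\big)+c\big\|\nabla|w|^{r/2}\big\|^2+c\big\|\nabla|\eta|^{r/2}\big\|^2\le Cr^2\big(\|w\|_r^r+\|\eta\|_r^r\big).
\]
The first inequality and Moser's iteration on the second bound $\|Z(t)\|_\infty$, for $t\ge t_*$, by $C\|Z\|_{L^2(0,t;V^*)}$. We apply this to a solution and its time translate. The bound in $H^1(0,T;V^*)$ then bounds $\dt\ph$ and $\dt\s$.

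Finally, $m$, $P$ and $PF'$ are Lipschitz and vanish at $\pm1$. Hence $u=1\pm\ph\ge0$ solves \eqref{lin0} with $|\ff|+|g|\le Cu$. Its mean is at least $e^{-CT}/K$, so the Harnack inequality gives $u\ge c$ for $t\ge t_*$.
\end{proof}

The bounds depend on $P$ only through upper bounds for the $C^1$ norms of $P$ and $PF'$.

\subsection{Proof of Theorem \ref{thm:non}}
We first arrange that the two terminal tumors have the same mass while the nutrients differ. We then adjust the law on the range of the terminal tumor so that the profiles agree too.

\medskip\noindent\emph{Step 1: the data.}
The function $g_0:=P_0\,(\s_0-AF')$ vanishes at $\pm1$ but not identically, so it is not affine. Choose $s_0\in(-1,1)\setminus\{0\}$ with $g_0''(s_0)\ne0$. Let $\ph_{0,1}$ be smooth, radial and non-constant, with mean $s_0$ and with values in a compact interval on which $g_0''\neq0$. Let $v$ solve the Neumann problem for $\dt v=2A\Delta v$ with $v(0)=\ph_{0,1}$. Since $v\to s_0$ exponentially, the maximum principle and Jensen's inequality give
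\[
I:=\int_0^\infty\big(\overline{g_0(v)}-g_0(s_0)\big)\,dt\in\mathbb{R}\setminus\{0\}.
\]
For $R\ge1$ let
\[
\mathcal H:=\big\{h\in C^{1,1/2}(\mathbb{R}):\ \operatorname{supp}h\subset[-R,R],\ \|h\|_{C^{1,1/2}}\le R\big\}.
\]
This set is convex, and compact in $C^1$. For $h\in\mathcal H$ and $|\theta-I|\le|I|/2$ we put
\[
p(s):=P_0(s)+B\,h\Big(\frac{s-s_0}{B}\Big),\qquad \ph_{0,2}:=s_0+\eps\theta .
\]
The parameters are chosen in the order $R$, $B$, $\eps$. In this proof $c$ and $C$ are independent of all three, $C_R$ may depend on $R$, and $C_B$ may depend on $R$ and $B$. No constant depends on $h$ or $\theta$. We take $BR$ so small that $p$ satisfies \eqref{A3} and $|p|+|pF'|\le C$.

With $P=\eps p$ the system is semilinear:
\begin{equation}\label{semi}
\dt\ph=\div\big(2A\nabla\ph-B\bM(\ph)\big)+\eps G_p(\ph,\s),\qquad \dt\s=\Delta\s-\eps G_p(\ph,\s).
\end{equation}
Extend $m$, $p$ and $pF'$ by zero outside $[-1,1]$. Picard iteration in the Duhamel formula gives a unique global solution, which depends continuously on $h$ and on the initial data. The maximum principle gives $|\ph|\le1$. Let $[\ph_i,\s_i]$ be the solution on $[0,T]$, $T=\eps^{-1/2}$, with data $[\ph_{0,i},\s_0]$. It is radial. We write $G_i:=G_p(\ph_i,\s_i)$, $w:=\ph_1-\ph_2$ and $\eta:=\s_1-\s_2$.

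\medskip\noindent\emph{Step 2: matching the masses.}
We have $|G_i|\le C$, and so $|\s_i-\s_0|+|\bar\ph_i-s_0|\le C\eps^{1/2}$. Applying \eqref{R1} to $\ph_1-v$ and to $\ph_2$, we get
\begin{equation}\label{closeB}
\|\ph_1-v\|_\infty+\|\ph_2-s_0\|_\infty\le CB\quad\text{on }[0,T].
\end{equation}
In particular both tumors stay in a compact subinterval of $(-1,1)$.

Let $\Xi:=\sup_{[0,T]}(|\bar w|+\|\eta\|_\infty)$. We have
\[
\|\bM(\ph_1)-\bM(\ph_2)\|_\infty\le C\|w\|_\infty,\qquad \|G_1-G_2\|_\infty\le C_R\big(\|w\|_\infty+\|\eta\|_\infty\big),
\]
so \eqref{R1} gives $\|w(t)\|_\infty\le Ce^{-ct}+C\,\Xi$. Integrating the equation for $\bar w$ and using the maximum principle for $\eta$, we find $\Xi\le C_R\,\eps(1+T\,\Xi)$. Hence
\begin{equation}\label{decay}
\|w(t)\|_\infty\le Ce^{-ct}+C_R\,\eps,\qquad\|\eta(t)\|_\infty\le C_R\,\eps .
\end{equation}

Now $\bar w(T)/\eps=-\theta+\int_0^T\overline{G_1-G_2}\,dt$. For $t\le c^{-1}\log(1/B)$ we use \eqref{closeB}, which shows that $G_1-G_2$ differs from $g_0(v)-g_0(s_0)$ by at most $C_RB$. For later times we use \eqref{decay}. This gives
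\[
\big|\bar w(T)/\eps-(I-\theta)\big|\le C_R\big(B\log(1/B)+\eps^{1/2}\big).
\]
Thus $\bar w(T)=0$ for some $\theta$ with $|\theta-I|<|I|/2$.

This $\theta$ is unique. Indeed, apply the argument for \eqref{decay} to the two solutions that start from the constants $s_0+\eps\theta$ and $s_0+\eps\theta'$. They differ by at most $C\eps|\theta-\theta'|$. The means of their terminal tumors therefore differ by at least $(1-C_R\eps^{1/2})\eps|\theta-\theta'|$. From now on $\theta=\theta(h)$ is this root. By uniqueness it is continuous in $h$.

\medskip\noindent\emph{Step 3: the difference at late times.}
On $[T/8,T]$, estimate \eqref{decay} gives $\eps\|G_1-G_2\|_\infty\le C_B\eps^2$. As $\bar w(T)=0$, it follows that $|\bar w|\le C_B\eps^{3/2}$ there. Moreover $\bar w+\bar\eta=-\eps\theta$ at all times. Since $e^{-cT}$ is smaller than any power of $\eps$, we obtain from \eqref{R1}--\eqref{R3}
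\begin{equation}\label{late}
\|w\|_{X_t}+\|\eta(t)+\eps\theta\|_{C^{1,1/2}}\le C_B\eps^{3/2}\qquad\forall t\in[T/4,T].
\end{equation}

By Lemma \ref{lem:reg}, the derivatives $z_i:=\dt\ph_i$ and $\zeta_i:=\dt\s_i$ are bounded for $t\ge1$. Applied on $(0,2)$, the lemma bounds them by $C_B$ on $[1,2]$. They solve
\begin{equation}\label{dsys}
\begin{aligned}
\dt z_i&=\div\big(2A\nabla z_i-B\,D\bM_i[z_i]\big)+\eps DG_i[z_i,\zeta_i],\\
\dt\zeta_i&=\Delta\zeta_i-\eps DG_i[z_i,\zeta_i],
\end{aligned}
\end{equation}
where $D\bM_i$ and $DG_i$ are the linearisations at $[\ph_i,\s_i]$. Their means are $\pm\eps\overline{G_i}$. Hence \eqref{R1} and \eqref{R2} give
\[
\|z_i\|_{X_t}+\|\zeta_i\|_{X_t}\le C_B\eps\qquad\forall t\in[T/4,T].
\]

The pair $z:=z_1-z_2=\dt w$, $\zeta:=\zeta_1-\zeta_2$ solves \eqref{dsys} for $i=1$ with an additional flux and an additional source. By \eqref{late} and the H\"older continuity of $p'$, on $[T/4,T]$ these satisfy
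\begin{align*}
\|B(D\bM_1-D\bM_2)[z_2]\|_{X_t}&\le C_B\eps^{5/2},\\
\eps\|(DG_1-DG_2)[z_2,\zeta_2]\|_\infty&\le C_B\eps^2\big(\|w\|_\infty^{1/2}+\|\eta\|_\infty\big)\le C_B\eps^{5/2}.
\end{align*}
On the same interval $\bar z=-\bar\zeta=\eps\,\overline{G_1-G_2}$. So \eqref{closeB} and \eqref{late} give
\[
\big|\bar z+\eps^2\theta P_0(s_0)\big|\le\eps^2\big(C_RB+C_B\eps^{1/2}\big),
\qquad\text{whence}\qquad c\eps^2\le|\bar z|\le C\eps^2 .
\]
We may therefore apply \eqref{R1} to $[z,\zeta]$ with $\Xi=CB\eps^2$, and we find $\|z^\perp\|_\infty+\|\zeta^\perp\|_\infty\le CB\eps^2$ on $[T/2,T]$. By \eqref{R2}, $\|z\|_{X_T}\le C\eps^2$ and $\|\ph_1\|_{X_T}\le C$. The flux $\ff$ in the equation for $z$ is thus bounded by $CB\eps^2$ in $X_T$, and \eqref{R3} gives $\|z^\perp(T)\|_{C^{1,1/2}}\le CB\eps^2$. Together with \eqref{late}, this shows that the radial function
\begin{equation}\label{rho}
\rho:=\frac{z(T)/\bar z(T)}{\eta(T)/\bar\eta(T)}\qquad\text{satisfies}\qquad\|\rho-1\|_{C^{1,1/2}}\le CB.
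\end{equation}

\medskip\noindent\emph{Step 4: the fixed point.}
Put $\xi(r):=(\ph_1(r,T)-s_0)/B$. By \eqref{closeB} and \eqref{R3}, $\|\xi\|_{C^{1,1/2}}\le C$. Integrating the first equation of \eqref{semi} over $\{r_0<|x|<r\}$ at time $T$, we obtain
\[
\big|2A\,\partial_r\ph_1-B\,m(\ph_1)\,\partial_r(J\star\ph_1)\big|\le C_B\eps .
\]
Hence $2A\xi'$ differs from $m(s_0)s_0\,\partial_r(J\star1)$ by at most $CB$. Since $s_0\neq0$, condition \eqref{Jcond} gives $|\xi'|\ge c$. So $\xi$ is a diffeomorphism of $[r_0,r_1]$ onto an interval $\mathcal I\subset[-C,C]$ of length at least $c$. We define $\tilde h$ on $\mathcal I$ by
\begin{equation}\label{htilde}
P_0\big(s_0+B\xi(r)\big)+B\,\tilde h(\xi(r))=P_0(s_0)\,\rho(r).
\end{equation}
By \eqref{rho}, $\|\tilde h\|_{C^{1,1/2}(\mathcal I)}\le C$.

Fix a linear operator that extends functions on $[0,1]$ to functions supported in $[-1,2]$ and is bounded on $C^k$ and $C^{k,1/2}$ for every $k$. Seeley's construction \cite{Se} provides one. We transport it to $\mathcal I$ by an increasing affine map, and let $\Phi(h)$ be the extension of $\tilde h$.

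The norm and the support of $\Phi(h)$ are bounded by a constant $C$ that does not depend on $R$. We take $R$ to be this constant, so that $\Phi$ maps $\mathcal H$ into itself. If $h_k\to h$ in $\mathcal H$, the corresponding solutions converge. By the bounds above, $\xi$, $\eta(T)$ and $z(T)$ then converge in $C^1$. So $\Phi$ is continuous, and by Schauder's theorem it has a fixed point $h$. Property $(i)$ holds by construction.

The fixed point is smooth. Suppose that $h\in C^{k,1/2}$ with $k\ge1$. Schauder theory \cite[Ch.~IV]{LSU} for \eqref{semi} shows that $\ph_i$ and $\s_i$ have parabolic H\"older regularity of order $k+\frac52$ for $t>0$. Applied to \eqref{dsys}, it shows that $z_i$ has regularity of order $k+\frac32$. Thus $\xi,\rho\in C^{k+1,1/2}$, and $h=\Phi(h)\in C^{k+1,1/2}$.

\medskip\noindent\emph{Step 5: the terminal tumors coincide.}
All functions are now evaluated at $t=T$. At the fixed point, \eqref{htilde} reads $p(\ph_1)=P_0(s_0)\rho$. By the definition of $\rho$, this means that $\dt w=\mu\,p(\ph_1)\eta$ for a constant $\mu$. The equation for $w$ becomes
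\begin{equation}\label{ell}
(\mu-\eps)\,p(\ph_1)\eta=\div\big(2A\nabla w-B(\bM(\ph_1)-\bM(\ph_2))\big)+\varrho,\qquad\|\varrho\|\le C_B\eps\|w\|.
\end{equation}
Testing with $1$ bounds the mean of the left-hand side by $C_B\eps\|w\|$. The function $-p(\ph_1)\eta/(\eps\theta)$ lies between two positive constants, so the $H$-norm of the left-hand side obeys a bound of the same form. Testing \eqref{ell} with $w$ now gives
\[
2A\|\nabla w\|^2\le CB\|w\|\,\|\nabla w\|+C_B\eps\|w\|^2 .
\]
Since $\bar w=0$, the Poincar\'e inequality and the smallness of $B$ and $\eps$ imply $w(T)=0$. \qed

\subsection{Proof of Theorem \ref{thm:stab}}
Define $\cA_1(t),\cA_2(t):V\to V^*$ by
\[
\langle\cA_1u,v\rangle=\iO a\nabla u\cdot\nabla v+uv,\qquad
\langle\cA_2u,v\rangle=\iO b\nabla u\cdot\nabla v+uv,
\]
and let $\cA:=\operatorname{diag}(\cA_1,\cA_2)$. By \eqref{diff}, \eqref{diffbd} and Lemma \ref{lem:reg}, the difference $Z=[w,\eta]$ of the two solutions satisfies on $[T_0/2,T]$
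\begin{equation}\label{L}
\begin{aligned}
\dt w+\cA_1w&=\beta\eta+f_1,&\qquad\|f_1\|_*&\le C\|w\|,\\
\dt\eta+\cA_2\eta&=f_2,&\qquad\|f_2\|_*&\le C\big(\|w\|+\|\eta\|_*\big),
\end{aligned}
\end{equation}
where
\begin{equation}\label{Lc}
a,b,\beta\ \text{are bounded in }W^{1,\infty}(\Omega\times(T_0/2,T)),\qquad a,b,\beta\ge c,\qquad b\ge q_*a.
\end{equation}
Here we used that multiplication by a Lipschitz function is bounded on $V^*$. The rest of the proof uses only \eqref{L}, \eqref{Lc} and the bound $\|Z\|\le C$.

We introduce the weak norm and the Dirichlet quotient
\[
E(t):=\langle Z,\cA^{-1}Z\rangle^{1/2},\qquad\omega(t):=\frac{\|Z(t)\|^2}{E(t)^2}\ge1 .
\]
The first lemma is the classical almost monotonicity of $\omega$.

\begin{lem}\label{lem:freq}
Wherever $Z\ne0$, it holds that
\begin{equation}\label{freq}
\omega'\le C\omega,\qquad\big|(\log E)'+\omega\big|\le C\omega^{1/2}.
\end{equation}
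Hence $Z$ vanishes either identically or at no time. In the latter case, for $s\in[T_0,T]$,
\begin{equation}\label{freq2}
E(T)\le CE(s),\qquad\log\frac{E(s)}{E(T)}\le C\omega(s),\qquad\omega(s)\le C\log\Big(e+\frac1{E(s)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Write \eqref{L} as $\dt Z+\cA Z=f$, where $\|f\|_*\le C\|Z\|$. Let $(f,g)_t:=\langle f,\cA(t)^{-1}g\rangle$, with norm $|\cdot|_t$. Since $\cA$ is Lipschitz in time,
\[
\tfrac12(E^2)'=-\|Z\|^2+(f,Z)_t+O(E^2),\qquad
\tfrac12(\|Z\|^2)'=-|\cA Z|_t^2+(f,\cA Z)_t .
\]
The first identity gives the second part of \eqref{freq}. Using $|\cA Z-\omega Z|_t^2=|\cA Z|_t^2-\omega\|Z\|^2$, we also obtain
\[
\tfrac12E^2\omega'=-|\cA Z-\omega Z|_t^2+(f,\cA Z-\omega Z)_t+O(\omega E^2)\le C\omega E^2 .
\]
This proves \eqref{freq}. The dichotomy and the first two bounds in \eqref{freq2} follow by integration. For the last one we integrate $-(\log E)'\ge\omega/2-C\ge c\,\omega(s)-C$ over $[T_0/2,s]$.
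\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:drop}
For $1<q<q_*$ there are $\theta>0$ and $\kappa_0\geq1$ with the following property. Let $s\ge T_0$ and $\kappa:=\omega(s)$, and suppose that
\[
\kappa\ge\kappa_0,\qquad s+\kappa^{-3/4}\le T,\qquad\|w(s)\|\le\theta\kappa^{-1/2}E(s).
\]
Then $\omega(s+\kappa^{-3/4})\le\kappa/q$.
\end{lem}

\begin{proof}
By homogeneity we may assume $E(s)=1$. Fix $q<q_2<q_1<q_*$. We choose $\theta$ first and $\kappa_0$ afterwards, and $C$ may depend on $\theta$.

\medskip\noindent\emph{Step 1: removing the coupling.} Set
\[
u:=\cA_2^{-1}\eta,\qquad\gamma:=\frac{1-a/b}{\beta},\qquad y:=\gamma w+u,\qquad Y:=[y,\theta u].
\]
The function $\gamma$ is Lipschitz and bounded below by a positive constant. Hence $\|w\|\le C\|Y\|$ and $\|w\|_V\le C\|Y\|_V$. Differentiating $\cA_2u=\eta$, we get
\[
\dt u+\cA_2u=g_2:=\cA_2^{-1}\big(f_2-(\dt\cA_2)u\big),\qquad\|g_2\|_V\le C\big(\|w\|+\|u\|_V\big).
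\]
Since $\gamma\beta-1=-a/b$, it follows that
\[
\dt y=-\gamma\cA_1w-\frac ab\,\cA_2u+\gamma f_1+w\,\dt\gamma+g_2 .
\]
For $v\in V$ we have
\begin{align*}
\langle\gamma\cA_1w-\cA_1(\gamma w),v\rangle&=\iO a\nabla\gamma\cdot(v\nabla w-w\nabla v),\\
\Big\langle\frac ab\,\cA_2u-\cA_1u,v\Big\rangle&=\iO b\,v\,\nabla u\cdot\nabla\frac ab+\Big(\frac ab-1\Big)uv .
\end{align*}
So $\dt y+\cA_1y$ consists of lower order terms. At time $s$ the function $y$ is close to $u$, but it evolves with the slower diffusivity $a$.

We freeze the operator at $\cA_s:=\cA(s)$, which we regard as a positive self-adjoint operator on $H\times H$. Put $\|v\|_{(\kappa)}^2:=\langle\cA_sv,v\rangle+\kappa\|v\|^2$. On $[s,s+\kappa^{-3/4}]$ we have shown that $\dt Y+\cA_sY=g$, where
\begin{align*}
|\langle g,v\rangle|&\le C\big(\|Y\|_V\|v\|+\|Y\|\,\|v\|_V+(t-s)\|Y\|_V\|v\|_V\big)\\
&\le C\kappa^{-1/2}\|Y\|_{(\kappa)}\|v\|_{(\kappa)} .
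\end{align*}
Let $[t,t']$ be a subinterval of length at most $2/\kappa$. Testing with $Y$ gives $\int_t^{t'}\|Y\|_{(\kappa)}^2\le C\|Y(t)\|^2$ for large $\kappa$. The energy estimate for the difference between $Y$ and the free evolution then yields
\begin{equation}\label{free}
\|Y(t')-e^{-(t'-t)\cA_s}Y(t)\|\le C\kappa^{-1/2}\|Y(t)\|.
\end{equation}

\medskip\noindent\emph{Step 2: the initial decay rate.} At time $s$, let
\[
e_0:=\langle\cA_2u,u\rangle=1-\langle w,\cA_1^{-1}w\rangle\ge1-\theta^2 .
\]
Since $e_0\le\|\eta\|\,\|u\|$ and $\|\eta\|^2\le\kappa$, we have $\|u\|\ge e_0\kappa^{-1/2}$. Also $\langle\cA_1u,u\rangle\le e_0/q_*+\|u\|^2$. Therefore $Y^0:=[u(s),\theta u(s)]$ satisfies
\[
\frac{\langle\cA_sY^0,Y^0\rangle}{\|Y^0\|^2}\le\frac{q_*^{-1}+\theta^2}{1-\theta^2}\,\kappa+1\le\frac{\kappa}{q_1}
\]
for small $\theta$ and large $\kappa$. By the spectral theorem and Jensen's inequality,
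\[
\|e^{-\cA_s/\kappa}Y^0\|\ge e^{-1/q_1}\|Y^0\|.
\]
Moreover $\|Y(s)-Y^0\|=\|\gamma w(s)\|\le C_0\theta\|Y^0\|$, with $C_0$ independent of $\theta$. Let
\[
Y_k:=Y(s+k/\kappa),\qquad r_k:=\|Y_{k+1}\|/\|Y_k\|.
\]
Then \eqref{free} gives $r_0\ge e^{-1/q_1}-2C_0\theta-C\kappa^{-1/2}$. We fix $\theta$ so small that $e^{-1/q_1}-2C_0\theta>e^{-1/q_2}$.

\medskip\noindent\emph{Step 3: the slow decay persists.}
By self-adjointness,
\[
\|e^{-\cA_s/\kappa}Y_k\|^2\le\|Y_k\|\,\|e^{-2\cA_s/\kappa}Y_k\|.
\]
With \eqref{free} this gives $r_kr_{k+1}\ge r_k^2-C\kappa^{-1/2}$. So $r_{k+1}\ge r_k-C\kappa^{-1/2}$ as long as $r_k\ge1/e$.

Let $k_*:=\lfloor\kappa^{1/4}\rfloor$ and $s':=s+k_*/\kappa$. The total loss over $k_*$ steps is at most $C\kappa^{-1/4}$. For large $\kappa$ we conclude that $r_k\ge e^{-1/q_2}$ for all $k<k_*$, and so
\[
\|Y(s')\|\ge e^{-k_*/q_2}\|Y(s)\|\ge c\,\kappa^{-1/2}e^{-k_*/q_2}.
\]
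On the other hand, $\|Y(s')\|\le C\|Z(s')\|\le C\kappa^{1/2}E(s')$. Using \eqref{freq} on $[s,s']$, we arrive at
\[
\frac{k_*}{\kappa}\Big(e^{-C\kappa^{-3/4}}\omega(s')-C\kappa^{1/2}\Big)\le\log\frac{1}{E(s')}\le\frac{k_*}{q_2}+\log\kappa+C .
\]
Thus $\omega(s')\le(q_2^{-1}+o(1))\kappa$ as $\kappa\to\infty$. One more use of $\omega'\le C\omega$ finishes the proof.
\end{proof}

When the quotient is bounded, two nearby scans detect the nutrient directly.

\begin{lem}\label{lem:low}
For every $\kappa\ge1$ there are $\tau_\kappa,C_\kappa>0$ such that, if $\omega\le\kappa$ on $[s,s+\tau]\subset[T_0,T]$ and $\tau\le\tau_\kappa$, then
\[
\tau E(s)\le C_\kappa\big(\|w(s)\|+\|w(s+\tau)\|\big).
\]
\end{lem}

\begin{proof}
Let $E(s)=1$, and allow the constants to depend on $\kappa$. We may assume $\|w(s)\|\le\tau$, since otherwise there is nothing to prove. On $[s,s+\tau]$ we have $\|Z\|\le C$. Testing the two equations in \eqref{L} with $w$ and $\eta$ gives
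\[
\sup_{[s,s+\tau]}\|w\|^2+\int_s^{s+\tau}\|w\|_V^2\le C\tau^2,\qquad\int_s^{s+\tau}\|\eta\|_V^2\le C .
\]
In particular $\|\eta(t)-\eta(s)\|_*\le C\tau^{1/2}$. The function $v:=\beta(s)^{-1}\cA_2(s)^{-1}\eta(s)$ satisfies $\|v\|_V\le C$ and $(\beta(s)\eta(s),v)\ge1-\tau^2$. Hence $(\beta(t)\eta(t),v)\ge1-C\tau^{1/2}$ on $[s,s+\tau]$. Testing the first equation with $v$, we obtain
\[
\big(w(s+\tau)-w(s),v\big)\ge\tau-C\tau^{3/2},
\]
which proves the claim for small $\tau$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:stab}]
We may assume that $Z(T)\ne0$. We may also assume that $N$ is large, since for bounded $N$ the estimate follows from $\|Z\|\le C$. Choose $q_1\in(q,q_*)$ and $\mu\in(0,\frac12)$ with $q_1^{1-2\mu}>q$. Put $\ell:=T-T_0$ and $L:=\log(e+1/E(T))$. By \eqref{freq2},
\begin{equation}\label{window}
E\ge cE(T)\quad\text{and}\quad\omega\le CL\quad\text{on }[T_0,T],\qquad\|Z(T)\|\le CL^{1/2}E(T).
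\end{equation}
Let $c_1>0$ be a small constant, fixed below.

Suppose first that $\delta\ge c_1L^{-1/2}E(T)$. If $E(T)\ge\delta$, then $\|Z(T)\|\le CL\delta\le C\delta\log(e+1/\delta)$. If $E(T)\le\delta$, the same bound follows from \eqref{window}, because $x\mapsto x\log^{1/2}(e+1/x)$ is increasing.

Suppose now that $\delta<c_1L^{-1/2}E(T)$. Let $\theta$ and $\kappa_0$ be given by Lemma \ref{lem:drop} for $q_1$, and let $\kappa_1\ge\kappa_0$ be a large constant. We claim that, for $c_1$ small and $N$ large in terms of $\kappa_1$,
\begin{equation}\label{high}
\omega\ge\kappa_1\quad\text{on }[T_0,T-\mu\ell].
\end{equation}
Otherwise $\omega\le\kappa:=C\kappa_1$ on $[T-\mu\ell,T]$. Let $\tau_1:=\min\{\tau_\kappa,\mu\ell\}$. For large $N$ there is a scan time $t_j$ with $\tau_1/2\le T-t_j\le\tau_1$. Lemma \ref{lem:low} on $[t_j,T]$ gives $E(T)\le C\delta\le Cc_1E(T)$, which is false for small $c_1$. This proves \eqref{high}.

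After decreasing $c_1$, \eqref{window} also gives $\|w(t_j)\|\le\theta\,\omega(t_j)^{-1/2}E(t_j)$ for every $j$. Set $s_0:=T_0$. As long as $s_i\le T-\mu\ell$, let $s_{i+1}$ be the first scan time not earlier than $s_i+\omega(s_i)^{-3/4}$. It exists if $\kappa_1^{-3/4}\le\mu\ell$. The process stops at some $s_k>T-\mu\ell$. By Lemma \ref{lem:drop} and \eqref{freq},
\[
\omega(s_{i+1})\le e^{C(s_{i+1}-s_i)}\,\omega(s_i)/q_1\qquad\text{for }i<k.
\]
Hence $\omega(s_i)\ge c\,\kappa_1q_1^{\,k-1-i}$ for $i<k$, with $c$ independent of $\kappa_1$. Summing the lengths of the steps, we get
\[
(1-\mu)\ell\le\sum_{i<k}\Big(\frac\ell N+\omega(s_i)^{-3/4}\Big)\le\frac{k\ell}N+C\kappa_1^{-3/4}.
\]
We fix $\kappa_1$ so that the last term is at most $\mu\ell$. Then $k\ge(1-2\mu)N$, and
\[
CL\ge\omega(T_0)\ge c\,q_1^{(1-2\mu)N}.
\]
For large $N$ this gives $L\ge2q^N$. Since $E(T)=(e^L-e)^{-1}$, we conclude from \eqref{window} that $\|Z(T)\|\le Ce^{-L/2}\le C\exp(-q^N)$.
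\end{proof}

\subsection{Optimality of the doubly exponential term}
The following example passes from one eigenfunction to another, as in the constructions of Pli\'s and Miller, see \cite{Mi}.

\begin{prop}\label{prop:sharp}
Let $0<a<b$ be constants, $\beta=1$, and $q>b/a$. For every large $N$ there is a non-zero solution of \eqref{L} on $[0,T]$ with $\|f_1\|+\|f_2\|\le\|w\|$ such that
\[
w(t_0)=\dots=w(t_N)=0,\qquad\|\eta(T)\|\ge\exp(-q^N)\sup_{[0,T]}\|Z\|.
\]
\end{prop}

\begin{proof}
Fix $b/a<q_1<q_2<q$ and put $\tau:=(T-T_0)/N$. By Weyl's law, the ratio of consecutive Neumann eigenvalues of $-\Delta$ tends to one. So we can choose eigenvalues $\nu_0>\dots>\nu_N$, with normalised eigenfunctions $e_j$, such that $N^2\le\nu_N\le2N^2$ and $q_1\le\nu_j/\nu_{j+1}\le q_2$. The pairs
\[
Z_j=[w_j,\eta_j]:=\alpha_je^{-t}\bigg[\frac{e^{-a\nu_j(t-t_j)}-e^{-b\nu_j(t-t_j)}}{(b-a)\nu_j},\ e^{-b\nu_j(t-t_j)}\bigg]e_j
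\]
solve \eqref{L} with $f_1=f_2=0$, and $w_j(t_j)=0$. We take $\alpha_0=1$ and $\alpha_{j+1}=\alpha_je^{-(a\nu_j+b\nu_{j+1})\tau/2}$.

Let $Z=Z_0$ on $[0,t_0]$ and $Z=\chi_-Z_j+\chi_+Z_{j+1}$ on $[t_j,t_{j+1}]$. Here $\chi_+$ rises from $0$ to $1$ on $I_+:=t_j+[\tau/8,\tau/4]$, $\chi_-$ falls from $1$ to $0$ on $I_-:=t_j+[3\tau/4,7\tau/8]$, and $|\chi_\pm'|\le C/\tau$. Then $[f_1,f_2]=\chi_-'Z_j+\chi_+'Z_{j+1}$. Since $a\nu_j-b\nu_{j+1}\ge c\nu_j$, the choice of $\alpha_{j+1}$ gives
\[
\|Z_{j+1}\|\le C\nu_je^{-c\nu_j\tau}\|w_j\|\ \text{ on }I_+,\qquad
\|Z_j\|\le C\nu_je^{-c\nu_j\tau}\|w_{j+1}\|\ \text{ on }I_- .
\]
The eigenfunctions are orthogonal and $\tau\ge c\nu_j^{-1/2}$, so $\|f_1\|+\|f_2\|\le\|w\|$ for large $N$. Finally $\sup\|Z\|\le e^{C\nu_0}$, $\|\eta(T)\|\ge e^{-C\nu_0}$, and $\nu_0\le2N^2q_2^N=o(q^N)$.
\end{proof}

\section{Application to the inverse identification problem}\label{sec:appl}
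We now recover both initial data from the scans.

\begin{thm}\label{thm:ini}
Under the assumptions of Theorem \ref{thm:stab}, suppose that the initial data of both solutions are bounded by $K$ in $V\times V$. Put
\[
\mathcal D:=\delta\log(e+1/\delta)+\exp(-q^N),\qquad Z:=[\ph_1-\ph_2,\s_1-\s_2].
\]
\begin{enumerate}[label=$(\roman*)$]
\item For every $t_*\in(0,T)$ there are $C,\vartheta>0$ such that $\|Z(t)\|\le C\mathcal D^{\vartheta}$ on $[t_*,T]$.
\item $\|Z(0)\|\to0$ as $\mathcal D\to0$, uniformly over all such pairs of solutions.
\item If $\lambda$ and $n$ are constant, as in \eqref{standard}, then
\begin{equation}\label{rate}
\|Z(0)\|\le C\big(\log(e+1/\delta)\big)^{-1/2}+Cq^{-N/2}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:stab}, $E(T)\le\|Z(T)\|\le C\mathcal D$. Lemma \ref{lem:freq} also holds with $t_*$ in place of $T_0$. For $t\ge t_*$ it gives
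\[
\log\frac{E(t)}{E(T)}\le C\omega(t)\le C\log\Big(e+\frac1{E(t)}\Big).
\]
Hence $E(t)\le CE(T)^{2\vartheta}$ for some $\vartheta>0$, and $\|Z(t)\|=\omega(t)^{1/2}E(t)\le CE(t)^{1/2}$. This proves $(i)$.

The bound in $H^1(0,T;V^*)$ from Lemma \ref{lem:reg} gives
\[
\|Z(0)\|^2\le\|Z(0)\|_V\|Z(0)\|_*\le C\big(t_*^{1/2}+\|Z(t_*)\|\big),
\]
with $C$ independent of $t_*$. Thus $(ii)$ follows from $(i)$.

If $\lambda$ and $n$ are constant, no gradients appear in $\ff_1$ and $\ff_2$. Then $\dt Z+\cA Z=f$ holds on all of $[0,T]$, with $\cA$ independent of time and $\|f\|_*\le C\|Z\|$. This is all that \eqref{freq} requires, so $\log(E(0)/E(T))\le C\omega(0)$. Let $x:=\|Z(0)\|>0$. By interpolation $E(0)\ge cx^2$, and hence $\omega(0)\le Cx^{-2}$. Since $x\le C$, we obtain
\[
\log\big(e+1/E(T)\big)\le Cx^{-2}.
\]
Together with $E(T)\le C\mathcal D$ this gives \eqref{rate}.
\end{proof}

Let $[\ph^*,\s^*]\in\mathcal S_K$ have initial data in $V\times V$. Suppose that we are given scans $\ph_j^\delta\in H$ with $\|\ph_j^\delta-\ph^*(t_j)\|\le\delta$, where $\delta>0$. On $\mathcal S_K$ consider the Tikhonov functional
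\[
\mathcal J(\ph,\s):=\max_{0\le j\le N}\|\ph(t_j)-\ph_j^\delta\|^2+\delta^2\big(\|\ph(0)\|_V^2+\|\s(0)\|_V^2\big).
\]

\begin{cor}
Assume \eqref{A1}--\eqref{A4}. Let $[\ph^{\delta,N},\s^{\delta,N}]\in\mathcal S_K$ be a minimiser of $\mathcal J$, or any solution at which $\mathcal J$ does not exceed $\mathcal J(\ph^*,\s^*)$. Then
\[
[\ph^{\delta,N}(0),\s^{\delta,N}(0)]\to[\ph^*(0),\s^*(0)]\quad\text{in }H\times H
\]
as $\delta\to0$ and $N\to\infty$. If $\lambda$ and $n$ are constant, $1<q<q_*$, $\delta\le1/2$ and $q^N\ge|\log\delta|$, then the error is at most $C|\log\delta|^{-1/2}$.
\end{cor}

\begin{proof}
We have $\mathcal J(\ph^*,\s^*)\le C\delta^2$. So the initial data of $[\ph^{\delta,N},\s^{\delta,N}]$ are bounded in $V\times V$, and \eqref{data} holds for this solution and $[\ph^*,\s^*]$ with $C\delta$ in place of $\delta$. The claims follow from Theorem \ref{thm:ini}.
\end{proof}

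By Theorem \ref{thm:non}, no reconstruction from the terminal scan alone can converge to the true initial tumor for all models in this class, even if the initial nutrient is known.

\end{document}
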